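\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\Oh}{\mathcal O}
\newcommand{\real}{{\rm Re}\,}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\dv}{{\rm div}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[The Bergman kernel and extremal discs]{The Bergman kernel and extremal discs:\\ equality in Suita's inequality in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A25, 32F45, 32T15, 32U35, 32M15}

\begin{abstract}
We settle the case of equality in the multidimensional Suita inequality for bounded hyperconvex domains. If the domain is convex, or smooth and strictly pseudoconvex, equality holds at a point exactly when the domain is biholomorphic to a balanced domain centred at that point. As a consequence, equality at two points characterizes the ball among smooth strictly pseudoconvex domains, and equality on an open set characterizes bounded symmetric domains among convex ones. For weakly pseudoconvex domains in $\C^2$ the one-point statement is false, even if the boundary is real-analytic.
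\end{abstract}

\maketitle

\section{Introduction}

A bounded domain $\Omega\subset\C^n$ carries two rather different kinds of biholomorphic invariants. The first kind comes from holomorphic functions. Its main representative is the Bergman kernel $K(z,w)$, whose singularity at a strictly pseudoconvex boundary is governed by CR geometry \cite{Fe}. The second kind comes from holomorphic discs, and includes the Kobayashi metric $\kappa$ and its extremal discs. On the unit ball each kind can be read off from the other, and one would like to know how exceptional this is.

Bertrand, Della Sala and Lamel \cite{BDL}, following a theorem of Faran on chains \cite{Fa}, proved that a real-analytic strictly pseudoconvex hypersurface in $\C^2$ whose Segre varieties are extremal discs is locally spherical. The Segre varieties carry the singularities of the analytically continued Bergman kernel \cite{Ka}, so their theorem can be read as a comparison of the extremal discs with the singularities of $K$. In this paper we compare the extremal discs with $K$ itself. We do so in every dimension, without analyticity, and at a single point.

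The comparison takes the form of a sharp inequality. Let $g(\cdot,w)$ be the pluricomplex Green function of $\Omega$ with pole $w$, and let
\[ A(w;X)=\limsup_{\zeta\to0}\frac{e^{g(w+\zeta X,w)}}{|\zeta|},\qquad I(w)=\{X\in\C^n\colon A(w;X)<1\} \]
be the Azukawa metric and its indicatrix. If $\Omega$ is convex, then $A=\kappa$ by Lempert's theorem \cite{Le}, and the boundary of $I(w)$ consists of the tangent vectors of the extremal discs centred at $w$. For every pseudoconvex $\Omega$,
\begin{equation}\label{eq:suita}
K(w,w)\,\Vol\big(I(w)\big)\geq1,
\end{equation}
and the left hand side is a biholomorphic invariant. For $n=1$ this is the inequality conjectured by Suita \cite{Su} and proved by B\l ocki \cite{Bl13}. Suita also conjectured that equality holds only on the disc with a relatively closed polar set removed, which was proved by Guan and Zhou \cite{GZ}. For $n\geq2$ the inequality is due to B\l ocki and Zwonek \cite{BZ}, who also gave convex examples where it is strict. The boundary behaviour of the analogous product for the Kobayashi indicatrix is studied in \cite{BBMV}.

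As far as we know, the case of equality has not been determined for $n\geq2$, even for strongly convex domains. The answer cannot be just the ball. Recall that a domain $B$ is \emph{balanced} if $\zeta B\subset B$ for $|\zeta|\leq1$. A bounded balanced pseudoconvex domain has $I(0)=B$ and $K(\cdot,0)=1/\Vol(B)$, so equality holds at its centre. Our main result is the converse.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\C^n$, $n\geq2$, be a bounded domain which is either convex, or strictly pseudoconvex with $\mathcal C^\infty$ boundary, and let $w\in\Omega$. Then equality holds in \eqref{eq:suita} at $w$ if and only if there is a biholomorphism $\Phi$ of $\Omega$ onto a bounded balanced domain with $\Phi(w)=0$. In that case one can take $\Phi(\Omega)=I(w)$ and $\Phi'(w)={\rm id}$.
\end{theorem}

Thus one numerical identity at one point produces a Riemann map. It also produces an extremal disc $\zeta\mapsto\Phi^{-1}(\zeta X)$ for every $X\in bI(w)$, and these discs form a holomorphic foliation of $\Omega\setminus\{w\}$. Characterizations of balanced domains such as \cite{Pa} start from a smooth Monge--Amp\`ere exhaustion with a holomorphic foliation; here that foliation is part of the conclusion. We also obtain a characterization of the ball and of the bounded symmetric domains.

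\begin{corollary}\label{cor:main}
For $\Omega$ as in Theorem~\ref{thm:main}, the set where equality holds in \eqref{eq:suita} is either empty or a single orbit of ${\rm Aut}(\Omega)$, and is then a connected closed complex submanifold. In particular:
\begin{enumerate}
\item a smooth strictly pseudoconvex $\Omega$ has two distinct points of equality if and only if it is biholomorphic to the unit ball;
\item a convex $\Omega$ has a nonempty open set of points of equality if and only if it is biholomorphic to a bounded symmetric domain.
\end{enumerate}
\end{corollary}

In contrast with dimension one, pseudoconvexity and a smooth boundary do not suffice for Theorem~\ref{thm:main}. For $0<\beta<1/4$, the domain
\begin{equation}\label{eq:example}
D_\beta=\left\{z\in\C^2\colon \beta|z_1-1|^2+|z_2|^2<|z_1|\right\}
\end{equation}
is bounded and pseudoconvex with real-analytic boundary, and we will see that equality holds at $(1,0)$. However, $D_\beta$ is not even simply connected. Both phenomena are explained by Theorem~\ref{thm:general} below, which covers all bounded hyperconvex domains: equality is equivalent to the existence of a certain \emph{meromorphic} Euler vector field, and the domain is equivalent to a balanced one precisely when this field has no poles. We do not treat domains which fail to be hyperconvex, and we leave open whether part (2) of the corollary holds for all hyperconvex domains.

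The idea of extracting a holomorphic vector field from equality in H\"ormander's estimate is Berndtsson's, who used it on Fano manifolds \cite{Be15}. In our setting the field is obtained only after division by the Bergman kernel, so the zeros of $K(\cdot,w)$ have to be dealt with. We do this by means of extremal discs in the convex case, and of the Levi form in the strictly pseudoconvex case.

\section{Preliminaries}

Throughout, $\Omega\subset\C^n$ is a bounded hyperconvex domain, that is, it has a negative continuous plurisubharmonic exhaustion function. Both classes in Theorem~\ref{thm:main} have this property. We assume $n\geq2$ and place the pole at $w=0$. Integrals are taken with respect to Lebesgue measure, and $\Delta$ is the unit disc.

\subsection{The Green function and the indicatrix}\label{sub:green}
The function $g=g(\cdot,0)$ is the supremum of the negative plurisubharmonic functions on $\Omega$ which are at most $\log|z|+O(1)$ near $0$. If $B(0,r)\subset\Omega\subset B(0,R)$, then
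\begin{equation}\label{eq:pole}
|z|/R\leq e^{g(z)}\leq|z|/r .
\end{equation}
By Demailly \cite{De}, $e^g$ extends continuously to $\overline\Omega$ with boundary value $1$. Moreover, $g$ is the only plurisubharmonic function with this property which equals $\log|z|+O(1)$ near $0$ and satisfies $(dd^cg)^n=0$ on $\Omega\setminus\{0\}$. Since $g$ is plurisubharmonic and locally bounded on $\Omega\setminus\{0\}$, its gradient is locally square integrable there.

We write $\Omega_t=\{g<t\}$ for $t\leq0$, so that $\Omega_t\Subset\Omega$ for $t<0$. We also abbreviate $A=A(0;\cdot)$, $I=I(0)$ and $v=\Vol(I)$. The function $A$ is continuous and satisfies $A(\zeta X)=|\zeta|A(X)$, and $I$ is a bounded balanced domain. Furthermore,
\begin{equation}\label{eq:vol}
\lim_{t\to-\infty}e^{-2nt}\,\Vol(\Omega_t)=v;
\end{equation}
see \cite{Zw} and \cite{BZ}.

Every holomorphic disc $f\colon\Delta\to\Omega$ with $f(0)=0$ satisfies $g(f(\zeta))\leq\log|\zeta|$. Hence $A\leq\kappa(0;\cdot)$, where
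\[ \kappa(0;X)=\inf\{a>0\colon f\in\Oh(\Delta,\Omega),\ f(0)=0,\ af'(0)=X\}. \]
For $X\neq0$ the infimum is attained, because hyperconvex domains are taut. The Carath\'eodory metric is at most $A$, and on convex domains it equals $\kappa$ \cite{Le}; so $A=\kappa(0;\cdot)$ there. We refer to \cite{JP} for these facts.

\subsection{Variation of Bergman kernels}
Let $\mathcal D\subset\C\times\C^n$ be a pseudoconvex domain with slices $\mathcal D_\tau$, and let $\varphi$ be plurisubharmonic on $\mathcal D$. Denote by $K_\tau$ the Bergman kernel of $\mathcal D_\tau$ with weight $e^{-\varphi(\tau,\cdot)}$. Berndtsson's theorem \cite{Be06} says that $\log K_\tau(z,z)$ is plurisubharmonic on $\mathcal D$ or identically $-\infty$. For $\varepsilon\in\{0,1\}$ and $t\leq0$ we set
\[ m_\varepsilon(t)=\min\left\{\int_{\Omega_t}|f|^2e^{-\varepsilon g}\colon f\in\Oh(\Omega_t),\ f(0)=1\right\}. \]
This is the reciprocal of the value at $(0,0)$ of the corresponding weighted kernel. The following lemma is proved by the method of Berndtsson and Lempert \cite{BL}. For $\varepsilon=t=0$ it gives \eqref{eq:suita}.

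\begin{lemma}\label{lem:mono}
The function $e^{-(2n-\varepsilon)t}m_\varepsilon(t)$ is nonincreasing on $(-\infty,0]$ and is at most $2nv/(2n-\varepsilon)$.
\end{lemma}

\begin{proof}
We apply Berndtsson's theorem to $\mathcal D=\{(\tau,z)\in\C\times\Omega\colon g(z)<\real\tau<0\}$ and $\varphi=\varepsilon g$. It shows that $(2n-\varepsilon)t-\log m_\varepsilon(t)$ is convex for $t<0$. Since $\Omega_t\supset B(0,re^t)$ and $e^{-\varepsilon g}\geq e^{-\varepsilon t}$ on $\Omega_t$, this function is bounded above. It is therefore nondecreasing. By a normal families argument, $m_\varepsilon(t)\to m_\varepsilon(0)$ as $t\uparrow0$. Finally, the competitor $f=1$ and \eqref{eq:vol} give, as $t\to-\infty$,
\[ m_\varepsilon(t)\leq e^{-\varepsilon t}\Vol(\Omega_t)+\varepsilon\int_{-\infty}^te^{-\varepsilon s}\Vol(\Omega_s)\,ds=\left(\frac{2nv}{2n-\varepsilon}+o(1)\right)e^{(2n-\varepsilon)t}. \qedhere\]
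\end{proof}

\subsection{H\"ormander's estimate}\label{sub:hor}
For a vector field $W=\sum W_j\,\partial/\partial z_j$ we write
\[ Wu=\sum_j W_j\frac{\partial u}{\partial z_j},\qquad \dv W=\sum_j\frac{\partial W_j}{\partial z_j},\qquad |\bar\partial W|^2=\sum_{j,l}\left|\frac{\partial W_j}{\partial\bar z_l}\right|^2. \]
Let $G\Subset\Omega$ be a smooth strictly pseudoconvex domain, and let $\varphi$ be smooth and plurisubharmonic near $\overline G$. Norms and inner products are those of $L^2(G,e^{-\varphi})$. Suppose that $k$ is orthogonal to the holomorphic functions in this space. By \cite{Ho}, there is a $\bar\partial$-closed form $\sum W_j\,d\bar z_j$ in the domain of $\bar\partial^*$ whose image under $\bar\partial^*$ is $k$, and which satisfies $\|W\|\leq C\|k\|$. The constant $C$ depends only on the diameter of $\Omega$. In particular,
\begin{equation}\label{eq:adj}
-\dv W+W\varphi=k,\qquad \langle u,k\rangle=\int_G\sum_j\frac{\partial u}{\partial\bar z_j}\,\overline{W_j}\,e^{-\varphi}\quad\text{for }u\in\mathcal C^\infty(\overline G).
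\end{equation}
The basic identity of \cite{Ho}, whose boundary term is nonnegative, gives
\begin{equation}\label{eq:mkh}
\int_G\Big(\sum_{j,l}\varphi_{z_j\bar z_l}W_j\overline{W_l}+|\bar\partial W|^2\Big)e^{-\varphi}\leq\|k\|^2 .
\end{equation}

\subsection{Boundary regularity}\label{sub:reg}
Suppose that $\Omega$ is strictly pseudoconvex with $\mathcal C^\infty$ boundary. Then $K(\cdot,0)\in\mathcal C^\infty(\overline\Omega)$ by Kerzman's theorem \cite{Ke}. By the work of B.~Guan \cite{Gu} and B\l ocki \cite{Bl00}, $g$ is of class $\mathcal C^{1,1}$ on $\overline\Omega\setminus\{0\}$. The Hopf lemma shows that $dg\neq0$ on $b\Omega$.

\section{A general criterion and the proof of the main theorem}

We will derive Theorem~\ref{thm:main} from the following statement, in which nothing is assumed about the boundary beyond hyperconvexity.

\begin{theorem}\label{thm:general}
Let $\Omega\subset\C^n$, $n\geq 2$, be a bounded hyperconvex domain containing $0$. Equality holds in \eqref{eq:suita} at $0$ if and only if there exist $F\in\Oh(\Omega)$ with $F(0)=1$ and a holomorphic vector field $W$ on $\Omega$ such that
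\begin{equation}\label{eq:euler}
Wg=F\quad\text{almost everywhere},\qquad \dv W=2nF .
\end{equation}
In that case $F=K(\cdot,0)/K(0,0)$, the domain $\Omega_s$ is biholomorphic to $I$ for all sufficiently negative $s$, and the following are equivalent:
\begin{enumerate}
\item[(a)] there is a biholomorphism $\Phi\colon\Omega\to I$ with $\Phi(0)=0$ and $\Phi'(0)={\rm id}$;
\item[(b)] the meromorphic vector field $V=W/(2F)$ is holomorphic on $\Omega$;
\item[(c)] $K(\cdot,0)$ has no zeros;
\item[(d)] $\kappa(0;X)=A(X)$ for all $X\in\C^n$.
\end{enumerate}
\end{theorem}

On a balanced domain, $F=1$ and $V=\sum z_j\,\partial/\partial z_j$. Condition (d) holds on convex domains, so the convex case of Theorem~\ref{thm:main} follows at once. The same applies to every bounded hyperconvex domain on which the Carath\'eodory and Kobayashi metrics agree, such as the tetrablock \cite{EKZ} and the pentablock \cite{Ed}. In the strictly pseudoconvex case we will verify (b) in Lemma~\ref{lem:nopoles}.

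The proof is divided into several lemmas. The first shows that, in the case of equality, one function is extremal on all sublevel sets of $g$. Statements of this type are known from the theory of minimal $L^2$ integrals \cite{GM}.

\begin{lemma}\label{lem:F}
Assume that $K(0,0)\,v=1$, and let $F=K(\cdot,0)/K(0,0)$. Then
\begin{equation}\label{eq:repro}
\int_{\Omega_t}f\,\overline F=f(0)\,v\,e^{2nt}\qquad\text{for all }f\in\Oh(\Omega)\text{ and }t<0 .
\end{equation}
\end{lemma}

\begin{proof}
The assumption says that $m_0(0)=v$. By Lemma~\ref{lem:mono}, $m_0(t)=ve^{2nt}$ for all $t\leq0$. Let $F_1$ realize the minimum $m_1(0)$, and put $N(t)=\int_{\Omega_t}|F_1|^2$. Then $N(t)\geq m_0(t)$. Writing $e^{-g}=1+\int_g^0e^{-t}dt$ and using Lemma~\ref{lem:mono} again, we obtain
\[ \frac{2nv}{2n-1}\geq m_1(0)=N(0)+\int_{-\infty}^0e^{-t}N(t)\,dt\geq v+\frac{v}{2n-1}=\frac{2nv}{2n-1}. \]
Hence $N(t)=ve^{2nt}$ for $t=0$ and for almost all $t<0$. As $N$ is monotone, this holds for all $t\leq0$. So $F_1$ realizes $m_0(t)$ for every $t$. The case $t=0$ gives $F_1=F$. For $t<0$, minimality shows that $F$ is orthogonal in $L^2(\Omega_t)$ to $f-f(0)F$, which is \eqref{eq:repro}.
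\end{proof}

The next lemma is the main step. By \eqref{eq:repro}, integrals of functions of $g$ against $f\overline F$ reduce to integrals in one real variable. This allows us to write down a function for which H\"ormander's estimate is an equality.

\begin{lemma}\label{lem:W}
Under the assumption of Lemma~\ref{lem:F}, there is a holomorphic vector field $W$ on $\Omega$ which satisfies \eqref{eq:euler} and
\begin{equation}\label{eq:growth}
\int_\Omega|W|^2(1-e^{2g})^2<\infty .
\end{equation}
\end{lemma}

\begin{proof}
For $t<0$ let $\psi(t)=-2\log(1-e^{2t})$. This function is increasing and convex, and
\begin{equation}\label{eq:psi}
e^{-\psi/2}=1-e^{2t},\qquad \psi'e^{-\psi/2}=4e^{2t},\qquad \psi''e^{-\psi}=8e^{2t}.
\end{equation}
We set
\[ \varphi=\psi(g),\qquad h=\big(\psi'(g)-2n\big)F . \]
By \eqref{eq:psi}, $h\in L^2(\Omega,e^{-\varphi})$. The function $E(t)=e^{2nt-\psi(t)}$ satisfies $E'=-(\psi'-2n)E$, and both $E$ and $(\psi'-2n)E$ tend to $0$ as $t\to-\infty$ and as $t\to0$. If $f$ is holomorphic and belongs to $L^2(\Omega,e^{-\varphi})$, then \eqref{eq:repro} gives
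\begin{equation}\label{eq:orth}
\int_\Omega f\,\overline h\,e^{-\varphi}=2nv\,f(0)\int_{-\infty}^0(\psi'-2n)E\,dt=0 .
\end{equation}
Similarly, \eqref{eq:repro} with $f=F$ and an integration by parts give
\begin{equation}\label{eq:sharp}
\int_\Omega|h|^2e^{-\varphi}=2nv\int_{-\infty}^0(\psi'-2n)^2E\,dt=2nv\int_{-\infty}^0\psi''E\,dt=\int_\Omega\psi''(g)|F|^2e^{-\varphi}.
\end{equation}
We denote this finite number by $\Lambda$.

Since $g$ need not be smooth, we approximate. Exhaust $\Omega$ by smooth strictly pseudoconvex domains $G_\nu\Subset\Omega$. By convolution, choose smooth negative plurisubharmonic functions $g_\nu$ near $\overline{G_\nu}$ such that $e^{g_\nu}\to e^g$ locally uniformly on $\Omega$. Put $\varphi_\nu=\psi(g_\nu)$ and $h_\nu=(\psi'(g_\nu)-2n)F$, and write $\|\cdot\|_\nu$ and $\langle\cdot,\cdot\rangle_\nu$ for the norm and inner product of $L^2(G_\nu,e^{-\varphi_\nu})$. We extend functions on $G_\nu$ by zero. From \eqref{eq:psi} and dominated convergence,
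\begin{equation}\label{eq:conv}
h_\nu e^{-\varphi_\nu/2}\to he^{-\varphi/2}\ \text{ in }L^2(\Omega),\qquad \int_{G_\nu}\psi''(g_\nu)|F|^2e^{-\varphi_\nu}\to\Lambda .
\end{equation}

Decompose $h_\nu=p_\nu+k_\nu$, where $p_\nu$ is the orthogonal projection of $h_\nu$ onto the holomorphic functions in $L^2(G_\nu,e^{-\varphi_\nu})$. The norms $\|p_\nu\|_\nu$ are bounded. After passing to a subsequence, $p_\nu$ converges locally uniformly to a holomorphic $p\in L^2(\Omega,e^{-\varphi})$, and $p_\nu e^{-\varphi_\nu/2}\to pe^{-\varphi/2}$ weakly in $L^2(\Omega)$. By \eqref{eq:conv} and \eqref{eq:orth},
\[ \|p_\nu\|_\nu^2=\langle p_\nu,h_\nu\rangle_\nu\longrightarrow\int_\Omega p\,\overline h\,e^{-\varphi}=0 . \]
Consequently $p=0$ and $\|k_\nu\|_\nu^2\to\Lambda$.

Let $W^\nu$ be the vector field associated to $k_\nu$ in Section~\ref{sub:hor}. The second formula in \eqref{eq:adj}, with $u=h_\nu$, reads
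\[ \|k_\nu\|_\nu^2=\langle h_\nu,k_\nu\rangle_\nu=\int_{G_\nu}\psi''(g_\nu)\,F\,\overline{W^\nu g_\nu}\,e^{-\varphi_\nu}. \]
Since $g_\nu$ is plurisubharmonic and $\psi'\geq0$, the estimate \eqref{eq:mkh} implies
\[ \int_{G_\nu}\Big(\psi''(g_\nu)|W^\nu g_\nu|^2+|\bar\partial W^\nu|^2\Big)e^{-\varphi_\nu}\leq\|k_\nu\|_\nu^2 . \]
Expanding the square and inserting these two relations, we get
\begin{equation}\label{eq:defect}
\int_{G_\nu}\Big(\psi''(g_\nu)|W^\nu g_\nu-F|^2+|\bar\partial W^\nu|^2\Big)e^{-\varphi_\nu}\leq\int_{G_\nu}\psi''(g_\nu)|F|^2e^{-\varphi_\nu}-\|k_\nu\|_\nu^2 .
\end{equation}
The right hand side tends to $\Lambda-\Lambda=0$. Thus $\bar\partial W^\nu\to0$ in $L^2_{\rm loc}(\Omega)$, and $W^\nu g_\nu\to F$ in $L^2_{\rm loc}(\Omega\setminus\{0\})$.

The norms $\|W^\nu\|_\nu$ are bounded as well. By the interior elliptic estimate for $\bar\partial$, all first derivatives of $W^\nu$ are then bounded in $L^2_{\rm loc}(\Omega)$. So a subsequence of $W^\nu$ converges, together with its first derivatives, weakly in $L^2_{\rm loc}(\Omega)$ to a holomorphic field $W$. This field satisfies \eqref{eq:growth}, by lower semicontinuity of the norm.

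On $\Omega\setminus\{0\}$ we have $g_\nu\to g$ locally uniformly. Therefore
\[ W^\nu g_\nu=\dv(g_\nu W^\nu)-g_\nu\,\dv W^\nu\longrightarrow\dv(gW)-g\,\dv W=Wg \]
in the sense of distributions there, and so $Wg=F$. Finally, the first formula in \eqref{eq:adj} says that
\[ -\dv W^\nu+\psi'(g_\nu)\,W^\nu g_\nu=\big(\psi'(g_\nu)-2n\big)F-p_\nu . \]
In the limit we obtain $\dv W=2nF$ on $\Omega\setminus\{0\}$, and hence on $\Omega$.
\end{proof}

The converse is an integration by parts.

\begin{lemma}\label{lem:converse}
If $F\in\Oh(\Omega)$ with $F(0)=1$ and a holomorphic field $W$ satisfy \eqref{eq:euler}, then $K(\cdot,0)=F/v$. In particular, equality holds in \eqref{eq:suita} at $0$.
\end{lemma}

\begin{proof}
Let $f\in\Oh(\Omega)$ and $\chi\in\mathcal C_c^\infty((-\infty,0))$. The function $\chi(g)$ has compact support in $\Omega\setminus\{0\}$ and a square integrable gradient. Hence
\[ \int_\Omega\chi'(g)\,f\,\overline F=\int_\Omega f\sum_j\overline{W_j}\,\frac{\partial\,\chi(g)}{\partial\bar z_j}=-\int_\Omega\chi(g)\,f\,\overline{\dv W}=-2n\int_\Omega\chi(g)\,f\,\overline F . \]
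This means that the image under $g$ of the measure with density $f\overline F$ is a constant multiple of $e^{2nt}dt$. So $\int_{\Omega_t}f\overline F=ce^{2nt}$ for $t<0$, with $c$ independent of $t$. Letting $t\to-\infty$ and using \eqref{eq:pole} and \eqref{eq:vol}, we find $c=f(0)v$. Taking $f=F$ and $t\uparrow0$ shows that $F\in L^2(\Omega)$. It follows that $\int_\Omega f\overline F=f(0)v$ for every square integrable holomorphic $f$.
\end{proof}

In the next two lemmas we assume \eqref{eq:euler}. The field $V=W/(2F)$ is holomorphic near $0$, and hence on $\Omega_s$ for all sufficiently negative $s$.

\begin{lemma}\label{lem:linear}
Suppose that $V$ is holomorphic on $\Omega_s$, where $s\leq0$. Then there is a biholomorphism $\Phi\colon\Omega_s\to e^sI$ such that
\[ \Phi(0)=0,\qquad \Phi'(0)={\rm id},\qquad A\circ\Phi=e^g,\qquad \det\Phi'=F . \]
\end{lemma}

\begin{proof}
We have $Vg=1/2$ almost everywhere on $\Omega_s$. Let $\theta_\tau$ be the local flow of $V$, with complex time $\tau$. Straightening $V$ near the points where it does not vanish, and using the continuity of $e^g$, we see that
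\begin{equation}\label{eq:flow}
e^{g(\theta_\tau(z))}=e^{\real\tau}e^{g(z)} .
\end{equation}
Since $e^g$ vanishes only at $0$, this forces $V(0)=0$. The sets $\{g\leq t\}$, $t<s$, are compact, so $\theta_\tau$ is defined on $\Omega_s$ whenever $\real\tau\leq0$. For these $\tau$, \eqref{eq:pole} and \eqref{eq:flow} give
\[ \frac rR\,e^{\real\tau}|z|\leq|\theta_\tau(z)|\leq\frac Rr\,e^{\real\tau}|z| . \]
Let $L=V'(0)$, so that $\theta_\tau'(0)=e^{\tau L}$. Both $e^{\tau(L-{\rm id})}$ and its inverse are bounded for $\real\tau\leq0$. Thus $e^{\tau(L-{\rm id})}$ is a bounded entire function of $\tau$, and $L={\rm id}$.

We can now linearize $V$ in the classical way. For real $\tau\to-\infty$,
\[ \frac{d}{d\tau}\big(e^{-\tau}\theta_\tau\big)=e^{-\tau}\big(V(\theta_\tau)-\theta_\tau\big)=O(e^\tau) \]
uniformly on $\Omega_s$. So $\Phi=\lim_{\tau\to-\infty}e^{-\tau}\theta_\tau$ exists and is holomorphic. It satisfies $\Phi(0)=0$, $\Phi'(0)={\rm id}$ and $V\Phi=\Phi$, that is, $\Phi\circ\theta_\tau=e^\tau\Phi$. The map $\Phi$ is injective near $0$, and the injective maps $\theta_\tau$ send $\Omega_s$ into any given neighbourhood of $0$. Hence $\Phi$ is injective on $\Omega_s$.

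By \eqref{eq:flow}, the function $H=e^g\circ\Phi^{-1}$, defined near $0$, extends to a continuous function on $\C^n$ with $H(\zeta X)=|\zeta|H(X)$. Then
\[ \frac{e^{g(\zeta X)}}{|\zeta|}=H\left(\frac{\Phi(\zeta X)}{\zeta}\right)\longrightarrow H(X)\qquad(\zeta\to0), \]
so $H=A$. Using the flow once more, we get $A\circ\Phi=e^g$ on all of $\Omega_s$. Therefore $\Phi\colon\Omega_s\to e^sI$ is proper. It is also open, and hence onto.

Finally, $\dv(FV)=nF$ means that $(F\circ\theta_\tau)\det\theta_\tau'=e^{n\tau}F$. Letting $\tau\to-\infty$ gives $\det\Phi'=F$.
\end{proof}

To pass from a small sublevel set to the whole domain, we first use extremal discs.

\begin{lemma}\label{lem:discs}
If $\kappa(0;\cdot)=A$, then $F$ has no zeros.
\end{lemma}

\begin{proof}
Fix $s<0$ for which Lemma~\ref{lem:linear} applies, and let $\Psi=\Phi^{-1}\colon e^sI\to\Omega_s$. Let $\mathcal P$ be the uniform closure of the polynomials on $\overline I=\{A\leq1\}$. By Bishop's theorem \cite{Bi}, every element of $\mathcal P$ attains its maximum modulus at a peak point of $\mathcal P$.

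Let $X$ be a peak point. Then $A(X)=1$, so by assumption there is an extremal disc $f_X\colon\Delta\to\Omega$ with $f_X(0)=0$ and $f_X'(0)=X$. Since $g(f_X(\zeta))\leq\log|\zeta|$, the map $\zeta\mapsto\Phi(f_X(\zeta))/\zeta$ is holomorphic for $|\zeta|<e^s$. It takes values in $\overline I$ and equals $X$ at $0$. Composing it with a function which peaks at $X$, we see that it is constant. Thus
\[ \Psi(\zeta X)=f_X(\zeta)\qquad\text{for }|\zeta|<e^s . \]

Now let $u\in\Oh(\Omega)$, and expand $u\circ\Psi=\sum P_m$ into homogeneous polynomials. At a peak point $X$, the number $P_m(X)$ is the $m$-th Taylor coefficient of $u\circ f_X$. For $\eta<1$, the disc $f_X(\eta\overline\Delta)$ lies in the compact set $\{g\leq\log\eta\}$. Cauchy's estimates give $|P_m(X)|\leq C(u,\eta)\,\eta^{-m}$, with a constant independent of $X$. This bound therefore holds on all of $\overline I$, and so $u\circ\Psi$ extends holomorphically to $I$.

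In particular $\Psi$ extends to a map $I\to\C^n$. Suppose that $a=\Psi(Y)\notin\Omega$ for some $Y\in I$. As $\Omega$ is pseudoconvex, there are $u_j\in\Oh(\Omega)$ with $\sum(z_j-a_j)u_j=1$. Composing this identity with $\Psi$, extending it to $I$ and evaluating at $Y$ gives a contradiction. Hence $\Psi(I)\subset\Omega$.

By the identity theorem, $(F\circ\Psi)\det\Psi'=1$ on $I$. So $\Psi$ is open and $F\neq0$ on its image. For $X\in bI$, the subharmonic function $g(\Psi(\zeta X))-\log|\zeta|$ on $\Delta$ is nonpositive and vanishes near $0$, so it vanishes identically. Thus $g\circ\Psi=\log A$, and $\Psi\colon I\to\Omega$ is proper. It follows that $\Psi$ is onto, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The criterion \eqref{eq:euler} and the formula for $F$ are contained in Lemmas~\ref{lem:W} and~\ref{lem:converse}. The statement about $\Omega_s$ and the implication (b)$\Rightarrow$(a) follow from Lemma~\ref{lem:linear}. If (a) holds, the discs $\zeta\mapsto\Phi^{-1}(\zeta X)$, $X\in bI$, show that $\kappa(0;\cdot)\leq A$, which gives (d). Lemma~\ref{lem:discs} is the implication (d)$\Rightarrow$(c), and (c)$\Rightarrow$(b) is clear.
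\end{proof}

On a strictly pseudoconvex domain neither (c) nor (d) is available in advance. We exclude the poles of $V$ by an estimate at the boundary.

\begin{lemma}\label{lem:nopoles}
Let $\Omega$ be strictly pseudoconvex with $\mathcal C^\infty$ boundary, and let $F$ and $W$ be as in Lemma~\ref{lem:W}. Then $|W|\leq C|F|$ on $\Omega$.
\end{lemma}

\begin{proof}
Let $\varrho$ be a smooth defining function, negative in $\Omega$, and put $\delta=-\varrho$. We work in a thin collar of $b\Omega$, and all constants are independent of the point of the collar. By Section~\ref{sub:reg}, $\partial g=\mu\,\partial\varrho$ on $b\Omega$ for a positive Lipschitz function $\mu$. We extend $\mu$ to the collar so that it is constant along normals. Since $\partial g$ is Lipschitz, $\partial g=\mu\,\partial\varrho+O(\delta)$. The equation $Wg=F$ becomes
\begin{equation}\label{eq:normal}
W\varrho=F/\mu+O(\delta|W|).
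\end{equation}
This controls the normal component of $W$. We obtain the tangential components by averaging over small circles.

Fix $z$ in the collar and a unit vector $e$ with $\sum\varrho_{z_j}(z)e_j=0$. Let $\eta=c\sqrt{\delta(z)}$. If the constant $c>0$ is small enough, the disc $\{z+\zeta e\colon|\zeta|\leq\eta\}$ is contained in
\[ Q(z)=\{z'\colon|z'-z|\leq\eta,\ \delta(z)/2\leq\delta(z')\leq2\delta(z)\}. \]
Let $F^*$ and $W^*$ be the suprema of $|F|$ and $|W|$ on $Q(z)$. On the disc,
\[ \varrho_{z_j}(z+\zeta e)=\varrho_{z_j}(z)+\zeta\sum_l\varrho_{z_jz_l}(z)e_l+\bar\zeta\sum_l\varrho_{z_j\bar z_l}(z)\bar e_l+O(\eta^2). \]
We multiply \eqref{eq:normal} at the point $z+\zeta e$ by $\zeta$ and take the mean over $|\zeta|=\eta$. Terms which are $\zeta$ times a holomorphic function of $\zeta$ have mean zero. The left hand side therefore gives
\[ \eta^2\sum_{j,l}\varrho_{z_j\bar z_l}(z)\,W_j(z)\,\bar e_l+O(\eta^3W^*). \]
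On the right hand side we may replace $1/\mu$ by $1/\mu-1/\mu(z)=O(\eta)$, so that its mean is $O(\eta^2F^*+\eta^3W^*)$. Hence
\[ \Big|\sum_{j,l}\varrho_{z_j\bar z_l}(z)\,W_j(z)\,\bar e_l\Big|\leq C(F^*+\eta W^*) \]
for every complex tangential unit vector $e$. The Levi form is uniformly positive definite on such vectors. Together with \eqref{eq:normal}, this gives $|W(z)|\leq C(F^*+\eta W^*)$. Since $F$ is Lipschitz on $\overline\Omega$, we arrive at
\begin{equation}\label{eq:boot}
|W(z)|\leq C|F(z)|+C\sqrt{\delta(z)}\,\Big(1+\sup_{Q(z)}|W|\Big).
\end{equation}

By the Hopf lemma, $1-e^{2g}$ is bounded below by a positive multiple of $\delta$. So \eqref{eq:growth} and the mean value inequality give $|W|=O(\delta^{-n-1})$. Each application of \eqref{eq:boot} improves the exponent by $1/2$, and after finitely many steps we find that $W$ is bounded. One more application gives
\[ |W|\leq C|F|+C'\sqrt\delta \]
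near $b\Omega$.

Finally, let $a$ be a value of $F$ in $\Omega$. The analytic set $\{F=a\}$ has dimension at least $n-1\geq1$ at each of its points. Along this set, the upper limit of $|W|$ at $b\Omega$ is at most $C|a|$. By the maximum principle, $|W|\leq C|a|$ on the whole set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equality holds at the centre of a bounded balanced pseudoconvex domain, and \eqref{eq:suita} is invariant. This proves one direction. Conversely, assume equality at $w=0$. If $\Omega$ is convex, condition (d) of Theorem~\ref{thm:general} holds by Section~\ref{sub:green}. If $\Omega$ is smooth and strictly pseudoconvex, then $V$ is bounded on $\{F\neq0\}$ by Lemma~\ref{lem:nopoles}, and (b) follows from Riemann's extension theorem. In both cases we obtain (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We follow an argument of Kaup and Upmeier \cite{KU}. Let $S$ be the set of points of equality, and let $w\in S$. By H.~Cartan's theorem, ${\rm Aut}(\Omega)$ is a Lie group acting properly on $\Omega$. So the orbit $M$ of $w$ is a closed real submanifold, and $M\subset S$. By Theorem~\ref{thm:main}, some automorphism fixes $w$ and has differential $i\cdot{\rm id}$ there. Hence $T_wM$ is a complex subspace, and by homogeneity $M$ is a complex submanifold.

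Given any $w'\in S$, identify $(\Omega,w')$ with $(I(w'),0)$. If $X\in M$, then $M$ contains the circle $\{\zeta X\colon|\zeta|=1\}$. Since $M$ is the common zero set of global holomorphic functions, it contains the disc $\{\zeta X\colon|\zeta|\leq1\}$. Thus $w'\in M$, so $S=M$, and $M$ is connected.

If $M$ contains two points, it has positive dimension and cannot be compact. Then ${\rm Aut}(\Omega)$ is not compact, and a smooth strictly pseudoconvex $\Omega$ is biholomorphic to the ball by the theorem of Wong and Rosay \cite{Wo,Ro}. If $M$ has interior points, then $M=\Omega$. In this case every point $w$ is an isolated fixed point of a holomorphic involution, namely $X\mapsto-X$ on $I(w)$, so $\Omega$ is symmetric. Conversely, the ball and the bounded symmetric domains are homogeneous and have bounded balanced realizations, so equality holds at all of their points.
\end{proof}

It remains to verify the claims about the domain $D_\beta$ in \eqref{eq:example}, where $0<\beta<1/4$. On $\{z_1\neq0\}$ consider the plurisubharmonic function
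\[ g(z)=\frac12\log\big(\beta|z_1-1|^2+|z_2|^2\big)-\frac12\log|z_1| . \]
The set $D_\beta=\{g<0\}$ is relatively compact in $\{z_1\neq0\}$. It is fibred by discs over
\[ \{z_1\neq0\colon|z_1|+|z_1|^{-1}-2\cos(\arg z_1)<1/\beta\}, \]
which is an annular domain containing the unit circle because $1/\beta>4$. So $D_\beta$ is a bounded hyperconvex domain which is not simply connected.

Locally, $g$ is the logarithm of the norm of the holomorphic map $z_1^{-1/2}(\sqrt\beta\,(z_1-1),z_2)$, which vanishes only at $w=(1,0)$. Hence $(dd^cg)^2=0$ away from $w$. By the uniqueness statement in Section~\ref{sub:green}, $g$ is the Green function of $D_\beta$ with pole $w$. Now set
\[ F=\frac{z_1+1}{2z_1^2},\qquad W=\frac2{z_1}\left((z_1-1)\frac{\partial}{\partial z_1}+z_2\frac{\partial}{\partial z_2}\right). \]
Then $F(w)=1$, and
\[ Wg=\frac2{z_1}\left(\frac12-\frac{z_1-1}{4z_1}\right)=F,\qquad \dv W=\frac2{z_1^2}+\frac2{z_1}=4F . \]
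By Theorem~\ref{thm:general}, equality holds in \eqref{eq:suita} at $w$.

The boundary of $D_\beta$ is real-analytic. Indeed, $dg\neq0$ wherever $F\neq0$, and at boundary points with $z_1=-1$ we have $|z_2|^2=1-4\beta>0$, so that $\partial g/\partial z_2\neq0$. In this example the Bergman kernel $K(\cdot,w)$ vanishes on the disc $\{z_1=-1\}\cap D_\beta$, and the Euler field $V$ has a simple pole there.

\begin{thebibliography}{99}

\bibitem{BBMV} G.~P. Balakumar, D.~Borah, P.~Mahajan and K.~Verma, \emph{Remarks on the higher dimensional Suita conjecture}, Proc. Amer. Math. Soc. 147 (2019).

\bibitem{Be06} B.~Berndtsson, \emph{Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains}, Ann. Inst. Fourier 56 (2006).

\bibitem{Be15} B.~Berndtsson, \emph{A Brunn--Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry}, Invent. Math. 200 (2015).

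\bibitem{BL} B.~Berndtsson and L.~Lempert, \emph{A proof of the Ohsawa--Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan 68 (2016).

\bibitem{BDL} F.~Bertrand, G.~Della Sala and B.~Lamel, \emph{Extremal discs and Segre varieties for real-analytic hypersurfaces in $\C^2$}, arXiv preprint (2020).

\bibitem{Bi} E.~Bishop, \emph{A minimal boundary for function algebras}, Pacific J. Math. 9 (1959).

\bibitem{Bl00} Z.~B\l ocki, \emph{The $C^{1,1}$ regularity of the pluricomplex Green function}, Michigan Math. J. 47 (2000).

\bibitem{Bl13} Z.~B\l ocki, \emph{Suita conjecture and the Ohsawa--Takegoshi extension theorem}, Invent. Math. 193 (2013).

\bibitem{BZ} Z.~B\l ocki and W.~Zwonek, \emph{Estimates for the Bergman kernel and the multidimensional Suita conjecture}, New York J. Math. 21 (2015).

\bibitem{De} J.-P. Demailly, \emph{Mesures de Monge--Amp\`ere et mesures pluriharmoniques}, Math. Z. 194 (1987).

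\bibitem{Ed} A.~Edigarian, \emph{Pentablock and hexablock are Lempert domains}, arXiv:2611.39953.

\bibitem{EKZ} A.~Edigarian, \L.~Kosi\'nski and W.~Zwonek, \emph{The Lempert theorem and the tetrablock}, J. Geom. Anal. 23 (2013).

\bibitem{Fa} J.~J. Faran, \emph{Lewy's curves and chains on real hypersurfaces}, Trans. Amer. Math. Soc. 265 (1981).

\bibitem{Fe} C.~Fefferman, \emph{The Bergman kernel and biholomorphic mappings of pseudoconvex domains}, Invent. Math. 26 (1974).

\bibitem{Gu} B.~Guan, \emph{The Dirichlet problem for complex Monge--Amp\`ere equations and regularity of the pluri-complex Green function}, Comm. Anal. Geom. 6 (1998); correction, ibid. 8 (2000).

\bibitem{GM} Q.~Guan and Z.~Mi, \emph{Concavity of minimal $L^2$ integrals related to multiplier ideal sheaves}, Peking Math. J. 6 (2023).

\bibitem{GZ} Q.~Guan and X.~Zhou, \emph{A solution of an $L^2$ extension problem with an optimal estimate and applications}, Ann. of Math. 181 (2015).

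\bibitem{Ho} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. 113 (1965).

\bibitem{JP} M.~Jarnicki and P.~Pflug, \emph{Invariant distances and metrics in complex analysis}, 2nd ed., de Gruyter, 2013.

\bibitem{Ka} M.~Kashiwara, \emph{Analyse micro-locale du noyau de Bergman}, S\'eminaire Goulaouic--Schwartz (1976--1977).

\bibitem{KU} W.~Kaup and H.~Upmeier, \emph{Banach spaces with biholomorphically equivalent unit balls are isomorphic}, Proc. Amer. Math. Soc. 58 (1976).

\bibitem{Ke} N.~Kerzman, \emph{The Bergman kernel function. Differentiability at the boundary}, Math. Ann. 195 (1972).

\bibitem{Le} L.~Lempert, \emph{Holomorphic retracts and intrinsic metrics in convex domains}, Anal. Math. 8 (1982).

\bibitem{Pa} G.~Patrizio, \emph{A characterization of complex manifolds biholomorphic to a circular domain}, Math. Z. 189 (1985).

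\bibitem{Ro} J.-P. Rosay, \emph{Sur une caract\'erisation de la boule parmi les domaines de $\C^n$ par son groupe d'automorphismes}, Ann. Inst. Fourier 29 (1979).

\bibitem{Su} N.~Suita, \emph{Capacities and kernels on Riemann surfaces}, Arch. Rational Mech. Anal. 46 (1972).

\bibitem{Wo} B.~Wong, \emph{Characterization of the unit ball in $\C^n$ by its automorphism group}, Invent. Math. 41 (1977).

\bibitem{Zw} W.~Zwonek, \emph{Regularity properties of the Azukawa metric}, J. Math. Soc. Japan 52 (2000).

\end{thebibliography}
\end{document}
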